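# Slip-dependent friction in elastodynamics without viscosity: global strong solutions and uniqueness in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linearly elastic bodies, with inertia and without viscosity, in frictional contact along a fault or with a foundation. The friction threshold is a $C^{1,1}$ function of the unknown slip and penetration. For slip-dependent friction, Ionescu, Nguyen, and Wolf (2003) obtained existence in two space dimensions and uniqueness in one. We prove global existence of strong solutions in three dimensions. In two dimensions, for a bounded and uniformly positive friction coefficient depending on the current displacement jump, we prove that the strong solution is unique and Hölder stable among finite-energy solutions with square-integrable slip rate. No smallness is assumed, and the material may be anisotropic with merely measurable moduli. Existence rests on an energy estimate for half a time derivative of the solution. Uniqueness is obtained by using a paraproduct in time as a test function in the momentum balance.

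**Keywords:** Elastodynamics, slip weakening, normal compliance, hyperbolic quasi-variational inequality, strong solution, uniqueness, paraproduct.

**AMS Subj. Classification:** 35L86, 35Q74, 74H20, 74H25, 74M10.

## 1 Introduction

Two surfaces pressed together stick until the shear traction reaches a threshold, and then slide. The threshold itself changes with the motion: it decreases as slip wears down the asperities, and it increases with the contact pressure. When the adjacent bodies are elastic, these changes radiate waves, which act back on the interface.

The dynamic problem is well understood if the threshold is prescribed. Existence and uniqueness of strong solutions go back to Duvaut and Lions [7]; see [13] for thresholds given as functions of time. If the threshold depends on the solution, most results require a Kelvin–Voigt viscosity. We refer to [11] for slip-dependent friction, and to [14, 15] for Coulomb friction with normal compliance.

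For purely elastic bodies, the closest work is that of Ionescu, Nguyen, and Wolf [12]. They treat a slip-dependent threshold, and prove existence in two dimensions and uniqueness for the one-dimensional shearing problem. As far as we know, existence of strong solutions in three dimensions and uniqueness in two have remained open. We settle both questions for smooth friction laws.

The system under consideration is
$$\rho\ddot u-\operatorname{div}\sigma=\rho f,\qquad \sigma=\mathbb C e(u)\qquad\text{in }\Omega, \tag{1.1a}$$
$$-\sigma\nu=p([u]_N)\nu+\tau,\qquad \tau\in g([u],\vartheta)\operatorname{Dir}([\dot u]_T),\qquad \dot\vartheta=|[\dot u]_T|\qquad\text{on }\Gamma. \tag{1.1b}$$
Here $u$ is the displacement and $e(u)$ its symmetric gradient. The jump of $u$ across the contact surface $\Gamma$ is $[u]$, with normal part $[u]_N$ and tangential part $[u]_T$. Further, $\vartheta$ is the accumulated slip, $p$ the contact pressure, $g$ the friction threshold, and $\operatorname{Dir}$ the set-valued direction of a tangent vector. Our main results are Theorems 2.2 and 2.3.

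The difficulty is that the elastic energy gives no pointwise-in-time control of the trace of $\dot u$, while a variable threshold destroys the monotonicity of the friction law. The classical remedy is to differentiate in time [7]. For a damage-dependent yield stress in plasticity, a higher-order test of this kind is closed in [5] by the chain rule for the dissipation, together with viscosity and the fact that the threshold decreases in time. We use the same chain rule, but have neither of the other two properties. A cubic boundary term then remains, which is supercritical in three dimensions.

We control this term through an intermediate estimate. Comparing the solution with all its time translates yields a *linear* inequality for half a time derivative, and thereby a bound on the slip rate in $L^2$. For uniqueness, one must estimate a boundary integral containing the friction force, the difference of the thresholds, and the difference of the slip rates. We split it by Bony's paraproduct [3] in the time variable. One part is bounded through the momentum balance, and the other through the boundedness of the friction force. In the plane only a logarithm is lost, and we conclude in the manner of Yudovich [18].

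Slip weakening is a standard model of earthquake rupture [2, 6, 10], and it is usually posed in a purely elastic medium. Dependence of the threshold on the pressure is also of interest, because sliding under Coulomb's law without regularization can be ill posed [1, 16]. Our results show that in the plane a normal compliance restores well-posedness for every friction coefficient, provided the threshold is bounded and bounded away from zero.

Section 2 contains the setting and the statements, and Section 3 explains the estimates formally. An approximation scheme is introduced in Section 4 and estimated in Section 5. Existence is proved in Section 6, and uniqueness in Section 7.

## 2 Setting of the problem and main results

### 2.1 Geometry and function spaces

Let $d\in\{2,3\}$ and $T>0$. Let $\Omega_+,\Omega_-\subset\mathbb R^d$ be disjoint bounded Lipschitz domains, let $\Omega:=\Omega_+\cup\Omega_-$, and let $\nu$ be the outer normal to $\Omega_+$. The contact surface is a Borel set $\Gamma\subset\partial\Omega_+$. The body is clamped on a possibly empty part $\Gamma_D$ of its boundary.

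We allow $\Omega_-=\emptyset$, which describes contact with a foundation. Otherwise $\Gamma$ is a fault: we assume $\Gamma\subset\partial\Omega_+\cap\partial\Omega_-$ and $\operatorname{dist}(\Gamma,\Gamma_D)>0$, and the remaining part $\Gamma_W$ of the common boundary is welded.

We write $[v]:=v_+-v_-$ for the difference of the traces, with $v_-:=0$ if $\Omega_-=\emptyset$. For a vector $\xi$ we put $\xi_N:=\xi\cdot\nu$ and $\xi_T:=\xi-\xi_N\nu$. Bilateral contact may be imposed on a possibly empty part $\Gamma_B\subset\Gamma$, where it replaces the normal component of (1.1b). We set
$$H:=L^2(\Omega;\mathbb R^d),\qquad V:=\{v\in H^1(\Omega;\mathbb R^d):\ v=0\text{ on }\Gamma_D,\ [v]=0\text{ on }\Gamma_W,\ [v]_N=0\text{ on }\Gamma_B\}.$$

The density $\rho$ and the symmetric elasticity tensor $\mathbb C$ are measurable, bounded, and uniformly positive. We use
$$(v,w):=\int_\Omega\rho\,v\cdot w,\qquad A(v,w):=\int_\Omega\mathbb Ce(v):e(w),\qquad |v|_H^2:=(v,v),\qquad\|v\|_V^2:=A(v,v)+|v|_H^2.$$
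By Korn's inequality, $\|\cdot\|_V$ is equivalent to the $H^1$-norm. The following trace inequalities hold, as do their scalar versions on $\Omega_\pm$:
$$\|[v]\|_{L^2(\Gamma)}^2\le C|v|_H\|v\|_V,\qquad \|[v]\|_{L^4(\Gamma)}\le C\|v\|_V, \tag{2.1}$$
$$\|[v]\|_{L^q(\Gamma)}\le C_0\sqrt q\,\|v\|_V\qquad\text{for all }q\ge2,\text{ if }d=2. \tag{2.2}$$
For (2.1) see [9, Section 1.5]. After flattening the boundary, (2.2) reduces to $\|\varphi\|_{L^q(\mathbb R)}\le C\sqrt q\|\varphi\|_{H^{1/2}(\mathbb R)}$, which follows from the Hausdorff–Young and Hölder inequalities.

### 2.2 The interface law

For a tangent vector $v$, let $\operatorname{Dir}(v)$ be the set of tangent vectors $s$ with $|s|\le1$ and $s\cdot v=|v|$.

The functions $p:\Gamma\times\mathbb R\to\mathbb R$ and $g:\Gamma\times\mathbb R^d\times\mathbb R\to\mathbb R$ are measurable in $x\in\Gamma$ and continuously differentiable in the remaining variables. We usually omit $x$, and write $p'$ and $\nabla g$ for the derivatives in those variables. We assume, uniformly in $x$,
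$$0\le g(\xi,\vartheta)\le K(1+|\xi|),\qquad |p(0)|+|p'|+|\nabla g|+\operatorname{Lip}(p')+\operatorname{Lip}(\nabla g)\le K, \tag{2.3}$$
and put $P(r):=\int_0^rp$.

For uniqueness we require in addition
$$g(x,\xi,\vartheta)=S(x)\mu(x,\xi),\qquad 0\le S\in L^\infty(\Gamma),\qquad 0<\mu_0\le\mu\le K, \tag{2.4a}$$
where $\mu$ and $\nabla_\xi\mu$ are locally Lipschitz on $\mathbb R^d\times\mathbb R^d$ and
$$|\nabla_\xi\mu|+|\nabla^2_\xi\mu|\le K,\qquad|\nabla_x\mu|+|\nabla_x\nabla_\xi\mu|\le K(1+|\xi|). \tag{2.4b}$$

### 2.3 Statement of the main results

A fixed functional $F\in V^*$ accounts for a prestress and for time-independent surface loads.

**Definition 2.1 (Solutions).** Let $f\in L^1(0,T;H)$. A function $u\in C([0,T];V)\cap C^1([0,T];H)$ is a *weak solution* if the following conditions hold.

- **(S1)** The jump $y:=[u]$ belongs to $H^1(0,T;L^2(\Gamma;\mathbb R^d))$.
- **(S2)** There is a measurable field $s$, with $s\in\operatorname{Dir}(\dot y_T)$ a.e. on $(0,T)\times\Gamma$, such that $\vartheta(t):=\int_0^t|\dot y_T|$ and $\tau:=g(y,\vartheta)s$ satisfy
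$$(\ddot u,\varphi)+A(u,\varphi)+\int_\Gamma\big(p(y_N)\nu+\tau\big)\cdot[\varphi]=(f,\varphi)+\langle F,\varphi\rangle \tag{2.5}$$
in the sense of distributions on $(0,T)$, for every $\varphi\in V$.

A weak solution is *strong* if $u\in W^{1,\infty}(0,T;V)\cap W^{2,\infty}(0,T;H)$.

For the data we assume
$$f\in H^1(0,T;H),\qquad u_0,v_0\in V, \tag{2.6a}$$
and that, for some measurable $s_0\in\operatorname{Dir}([v_0]_T)$ and some $z_0\in H$,
$$(z_0,\varphi)+A(u_0,\varphi)+\int_\Gamma\big(p([u_0]_N)\nu+g([u_0],0)s_0\big)\cdot[\varphi]=(f(0),\varphi)+\langle F,\varphi\rangle\quad\forall\varphi\in V. \tag{2.6b}$$

**Theorem 2.2 (Global existence).** *Let $d\in\{2,3\}$, and assume (2.3) and (2.6). Then there is a strong solution on $[0,T]$ with $u(0)=u_0$ and $\dot u(0)=v_0$. For every $t\in[0,T]$ it satisfies*
$$\mathscr E(t)+\int_0^t\!\!\int_\Gamma g(y,\vartheta)|\dot y_T|=\mathscr E(0)+\int_0^t(f,\dot u), \tag{2.7}$$
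*where $\mathscr E:=\frac12|\dot u|_H^2+\frac12A(u,u)+\int_\Gamma P(y_N)-\langle F,u\rangle$.*

**Theorem 2.3 (Uniqueness and stability).** *Let $d=2$, and assume (2.3) and (2.4). Let $u$ be a strong solution with force $f\in L^\infty(0,T;H)$, and let $\tilde u$ be a weak solution with force $\tilde f\in L^1(0,T;H)$. Put $w:=\tilde u-u$ and*
$$\delta:=|\dot w(0)|_H^2+\|w(0)\|_V^2+\|\tilde f-f\|^2_{L^1(0,T;H)}.$$
*Then*
$$\max_{[0,T]}\big(|\dot w|_H^2+\|w\|_V^2\big)\le C\delta^{\gamma}. \tag{2.8}$$
*The constants $C,\gamma>0$ depend only on $T$, on the fixed ingredients of the model, and on bounds for $f$, $u$, $\tilde u$, and $[\tilde u]$ in the spaces just named. In particular, the solution of Theorem 2.2 is the only weak solution with its data.*

**Remark 2.4 (Examples).** Theorem 2.2 applies to the following laws.

1. *Dependence on the current slip*, as in [12]: $g=S(x)m(|\xi_T|)$, where $S\ge0$ is bounded, $0\le m\in W^{2,\infty}(0,\infty)$, and $m'(0)=0$. Theorem 2.3 applies if moreover $\inf m>0$ and $\nu$ is Lipschitz on $\Gamma$. In the plane one may equally take any uniformly positive $W^{2,\infty}$ function of the signed slip.
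2. *Weakening with the accumulated slip*, for instance $g=S(x)\big(\mu_d+(\mu_s-\mu_d)\exp(-\vartheta/D_c)\big)$ for $\vartheta\ge0$, suitably extended to $\vartheta<0$.
3. *Coulomb friction with normal compliance*: $g=\mathfrak F\,p(\xi_N)$, with $p\ge0$ as in (2.3) and any $\mathfrak F>0$. For $p$ independent of $x$ and $\nu$ Lipschitz, Theorem 2.3 applies once an arbitrarily small cohesion is added and the threshold is smoothly capped at an arbitrarily large value.

**Remark 2.5 (Initial data).** Condition (2.6b) says that the initial acceleration lies in $H$. It allows a prestressed interface which is partly sticking and partly sliding. It is also necessary for a strong solution to exist, as one sees by letting $t\to0$ in (2.5) along a suitable sequence.

**Remark 2.6 (Limits of the results).** We do not prove uniqueness for $d=3$, for thresholds depending on $\vartheta$, or for thresholds that vanish upon separation. Laws with corners, such as piecewise linear weakening, are covered only after the corners are rounded.

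## 3 A formal look at the estimates

This section is for orientation and is not used in the proofs. We take $p=0$ and omit the loads.

### 3.1 The higher-order test

Let $X:=|\ddot u|_H^2+\|\dot u\|_V^2$. We differentiate the equation in time and test by $\ddot u$. Monotonicity of $\operatorname{Dir}$ gives $\dot\tau\cdot\ddot y\ge\dot g\,\partial_t|\dot y_T|$.

Traces of finite-energy functions have half a time derivative in $L^2$. We can therefore share the derivative in $\iint\dot g\,\partial_t|\dot y_T|$ equally between the two factors. The half derivative falling on $\nabla g$ leaves the cubic term $\iint|\dot y|^3$. Interpolation with the energy bounds this term by $\int X$ if $d=2$, but only by $\int X^{5/4}$ if $d=3$.

### 3.2 A test of order one half

By (2.1), $\|\dot y\|_{L^3(\Gamma)}^3\le C\|\dot y\|_{L^2(\Gamma)}X$, so it suffices to bound the slip rate in $L^2$. We apply $|\partial_t|^{1/2}$ to the equation and test by $|\partial_t|^{1/2}\dot u$. The friction term is then bounded from below by
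$$\iint\big(|\partial_t|g\big)\,|\dot y_T|\ \ge\ -C\iint|\dot y|^2 .$$
The energy of $|\partial_t|^{1/2}u$ controls exactly $\iint|\dot y|^2$, because its trace has another half derivative. This estimate closes linearly.

### 3.3 The difference of two solutions

The non-monotone part of the friction law contributes $\iint a\,\tau\cdot[\dot w]$ to the energy of $w=\tilde u-u$, where $a$ is the relative difference of the thresholds. Since $\tau$ may reverse rapidly, it need not be a multiplier of $H^{1/2}$.

The dangerous part of $a[\dot w]$ is the one in which $w$ oscillates faster than $a$. Up to a controlled error, this part is the time derivative of the jump of an admissible test function. The momentum balance then moves the derivative onto the strong solution.

## 4 Regularized Galerkin scheme

For $n\in\mathbb N$, $x\in\Gamma$, and a tangent vector $v$, we define
$$j_n(x,v):=\max_{|s|\le1}\Big(s\cdot v-\frac1{2n}|s-s_0(x)|^2\Big).$$
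This function is convex, differentiable, and 1-Lipschitz in $v$, with $j_n(x,0)=0$. Its gradient $s_n(x,v)$ is the projection of $s_0(x)+nv$ onto the unit ball. Hence $s_n$ is tangential and Lipschitz in $v$, and
$$|s_n(v)|\le1,\qquad s_n(v)\cdot v\ge j_n(v)\ge|v|-\tfrac2n,\qquad s_n([v_0]_T)=s_0. \tag{4.1}$$

Let $V_n\subset V$ be increasing finite-dimensional subspaces which contain $u_0$ and $v_0$ and have dense union.

**Lemma 4.1 (Approximate solutions).** *There is $u_n\in C^2([0,T];V_n)$ with $u_n(0)=u_0$ and $\dot u_n(0)=v_0$ which satisfies (2.5) for all $\varphi\in V_n$, with*
$$y_n:=[u_n],\qquad\vartheta_n:=\int_0^t|(\dot y_n)_T|,\qquad\tau_n:=g(y_n,\vartheta_n)\,s_n((\dot y_n)_T).$$
*Moreover, $|\ddot u_n(0)|_H\le|z_0|_H$.*

*Proof.* The triple $(u_n,\dot u_n,\vartheta_n)$ solves an ordinary differential equation in $V_n\times V_n\times L^2(\Gamma)$. By (2.1) and (2.3), its right-hand side is locally Lipschitz and has linear growth, so the solution is global. By (2.6b) and the last identity in (4.1), $\ddot u_n(0)$ is the $H$-orthogonal projection of $z_0$ onto $V_n$. ∎

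Until the end of Section 5 we drop the index $n$ from the solution. We collect the interface quantities in the $\mathbb R^2$-valued functions
$$G:=\mathcal G(y,\vartheta):=\big(p(y_N),\,g(y,\vartheta)\big),\qquad J:=\mathcal J(\dot y):=\big(\dot y_N,\,j_n(\dot y_T)\big).$$
Uniformly in $x$ and $n$, the map $\nabla\mathcal G$ is bounded and Lipschitz, and $\mathcal J$ is 1-Lipschitz with $\mathcal J(0)=0$. In particular,
$$|\dot G|+|J|\le C|\dot y|. \tag{4.2}$$
For two instants $t,r$ and any function $\phi$ of time, let $\phi|_r^t:=\phi(t)-\phi(r)$. We put
$$D(t,r):=\tfrac12|\dot u(t)-\dot u(r)|_H^2+\tfrac12\|u(t)-u(r)\|_V^2.$$

**Lemma 4.2 (Comparison of two instants).** *For all $t,r\in[0,T]$,*
$$(\partial_t+\partial_r)D(t,r)\le\big((f+u)|_r^t,\ \dot u|_r^t\big)-\int_\Gamma G|_r^t\cdot J|_r^t. \tag{4.3}$$

*Proof.* Subtract the equations at $t$ and $r$, and test by $\dot u|_r^t$. This gives (4.3) as an equality, with the boundary integrand replaced by $p|_r^t\,\dot y_N|_r^t+\tau|_r^t\cdot\dot y|_r^t$.

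Write $j:=j_n(\dot y_T)$. Since $j_n$ is convex and $g\ge0$,
$$\tau(t)\cdot\dot y|_r^t\ge g(t)\,j|_r^t,\qquad-\tau(r)\cdot\dot y|_r^t\ge-g(r)\,j|_r^t.$$
Adding these inequalities gives $\tau|_r^t\cdot\dot y|_r^t\ge g|_r^t\,j|_r^t$. ∎

## 5 A-priori estimates

All constants in this section are independent of $n$. For functions on $\mathbb R$ we use the seminorm
$$|\phi|_{1/2}^2:=\iint_{\mathbb R^2}\frac{|\phi(t)-\phi(r)|^2}{(t-r)^2}\,dr\,dt=c\int_{\mathbb R}|\omega||\hat\phi(\omega)|^2\,d\omega.$$
By Plancherel's theorem, $|\int\phi\cdot\dot\psi|\le C|\phi|_{1/2}|\psi|_{1/2}$ for $\phi,\psi\in H^1(\mathbb R)$. We denote by $\mathcal M$ the uncentered Hardy–Littlewood maximal operator in time.

**Lemma 5.1 (Two inequalities on the time axis).**

(i) *Let $\eta\in H^1(\mathbb R;\mathbb R^m)$, let $Y$ be a primitive of $\eta$, and let $k$ be a bounded, Lipschitz, matrix-valued function on $\mathbb R^m$. Then*
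$$|k(Y)\eta|_{1/2}^2\le C\big(|\eta|_{1/2}^2+\|\eta\|_{L^3(\mathbb R)}^3\big),$$
*where $C$ depends only on $\sup|k|$ and $\operatorname{Lip}(k)$.*

(ii) *There is an absolute constant $C$ such that, for all $b>0$ and all Lipschitz functions $\phi,\psi$ on $[0,b]$,*
$$\bigg|\iint_{0<r<t<b}\frac{\phi|_r^t\ \psi|_r^t}{(t-r)^2}\,dr\,dt\bigg|\le C\|\dot\phi\|_{L^2(0,b)}\|\psi\|_{L^2(0,b)}.$$

*Proof.* (i) We have $|k(Y(t))-k(Y(r))|\le C\min\{1,|t-r|\mathcal M\eta(t)\}$. Also $\int_{\mathbb R}\min\{1,h^2\kappa^2\}h^{-2}dh=4\kappa$ for $\kappa\ge0$. Therefore
$$|k(Y)\eta|_{1/2}^2\le C|\eta|_{1/2}^2+C\int_{\mathbb R}|\eta|^2\mathcal M\eta .$$
The claim follows from Hölder's inequality and the boundedness of $\mathcal M$ on $L^3$.

(ii) Restrict the integral to $t-r>\epsilon$. By symmetry it equals $\int_0^b\psi\,\Lambda_\epsilon$, where
$$\Lambda_\epsilon(t):=\int_{\{r\in(0,b):\,|t-r|>\epsilon\}}\frac{\phi(t)-\phi(r)}{(t-r)^2}\,dr.$$
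Extend $\dot\phi$ by zero and integrate by parts in $r$. There are at most four boundary terms. Each is a difference quotient of $\phi$ based at $t$, so
$$|\Lambda_\epsilon(t)|\le4\mathcal M\dot\phi(t)+\bigg|\int_{|t-r|>\epsilon}\frac{\dot\phi(r)}{t-r}\,dr\bigg|.$$
The operator $\mathcal M$ and the truncated Hilbert transforms are bounded on $L^2$, uniformly in $\epsilon$. It remains to let $\epsilon\to0$. ∎

**Proposition 5.2 (Energy estimate).** *We have $|\dot u(t)|_H+\|u(t)\|_V\le C$ for all $t\in[0,T]$.*

*Proof.* Put $E:=\frac12|\dot u|_H^2+\frac12\|u\|_V^2$. Testing by $\dot u$ and using (4.1) and (2.3), we obtain
$$\frac d{dt}\Big(E+\int_\Gamma P(y_N)-\langle F,u\rangle\Big)\le(f+u,\dot u)+2\int_\Gamma g\le C(1+E).$$
Since $|P(r)|\le C(1+r^2)$, inequality (2.1) gives
$$\Big|\int_\Gamma P(y_N)\Big|+|\langle F,u\rangle|\le\tfrac12E+C(1+|u|_H^2).$$
Moreover, $|u(t)|_H^2\le C+C\int_0^tE$. Gronwall's inequality concludes the proof. ∎

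Let $X:=|\ddot u|_H^2+\|\dot u\|_V^2$. By (2.1), Proposition 5.2, and Hölder's inequality,
$$\|\dot y\|_{L^2(\Gamma)}\le CX^{1/4},\qquad\|\dot y\|_{L^3(\Gamma)}^3\le\|\dot y\|_{L^2(\Gamma)}\|\dot y\|_{L^4(\Gamma)}^2\le C\|\dot y\|_{L^2(\Gamma)}X. \tag{5.1}$$

**Proposition 5.3 (Higher-order inequality).** *For all $t\in[0,T]$,*
$$X(t)\le C+C\int_0^t\big(1+\|\dot y\|_{L^2(\Gamma)}\big)X. \tag{5.2}$$
*In particular, there is $T_*\in(0,T]$, independent of $n$, such that $X\le C$ on $[0,T_*]$.*

*Proof.* By continuity we may assume $t<T$. Integrate (4.3) along the pairs $(r+h,r)$ with $0<r<t$, divide by $h^2$, and let $h\to0$. The difference quotients converge because $G,J\in H^1(0,T;L^2(\Gamma))$. Since $X(0)\le C$ by Lemma 4.1, we find
$$X(t)\le C+C\int_0^tX-2\int_\Gamma\int_0^t\dot G\cdot\dot J. \tag{5.3}$$

Fix $t$, set $\lambda:=1+X(t)^{1/2}$, and extend the velocity to the whole time axis by
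$$z(r):=\begin{cases}\exp(r)\,v_0,&r<0,\\ \dot u(r),&0\le r\le t,\\ \exp(-\lambda(r-t))\,\dot u(t),&r>t.\end{cases}$$
For a.e. $x\in\Gamma$, let $\eta:=([z],|[z]_T|)$, and let $Y$ be the primitive of $\eta$ that equals $(y,\vartheta)$ on $[0,t]$. The functions $\alpha:=\nabla\mathcal G(Y)\eta$ and $\beta:=\mathcal J([z])$ belong to $H^1(\mathbb R)$. On $[0,t]$ they coincide with $\dot G$ and $J$. Outside $[0,t]$ we have $|\alpha||\dot\beta|\le C|[z]||[\dot z]|$.

Both $\eta$ and $\beta$ are uniformly Lipschitz functions of $[z]$. Hence Lemma 5.1(i) yields
$$\Big|\int_0^t\dot G\cdot\dot J\Big|\le C\Big(\big|[z]\big|_{1/2}^2+\|[z]\|_{L^3(\mathbb R)}^3+|\dot y(0)|^2+|\dot y(t)|^2\Big). \tag{5.4}$$

We now integrate over $\Gamma$. Applying (2.1) to $\hat z(\omega)$, and then using Proposition 5.2, we get
$$\int_\Gamma\big|[z]\big|_{1/2}^2\le C\int_{\mathbb R}\big(\|z\|_V^2+|\dot z|_H^2\big)\le C\Big(1+\int_0^tX+\frac{X(t)}\lambda+\lambda\Big).$$
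By (5.1),
$$\int_\Gamma\|[z]\|^3_{L^3(\mathbb R)}\le C\Big(1+\int_0^t\|\dot y\|_{L^2(\Gamma)}X+\frac{X(t)^{5/4}}\lambda\Big),\qquad\|\dot y(t)\|^2_{L^2(\Gamma)}\le CX(t)^{1/2}.$$
With our choice of $\lambda$, the terms evaluated at $t$ add up to at most $C(1+X(t)^{3/4})$. They are absorbed into the left-hand side of (5.3), which proves (5.2).

Finally, (5.1) and (5.2) give $X(t)\le C+C\int_0^t(1+X^{5/4})$. This implies the last assertion. ∎

**Proposition 5.4 (Square integrability of the slip rate).** *We have $\int_0^T\|\dot y\|_{L^2(\Gamma)}^2\le C$.*

*Proof.* Define
$$Q(b):=\int_0^b\frac{D(b,r)}{(b-r)^2}\,dr,\qquad N(b):=\int_0^b\|\dot y\|^2_{L^2(\Gamma)}.$$
For each $n$ the function $Q$ is bounded, since $u\in C^2([0,T];V_n)$.

**Step 1.** We claim that
$$Q(b)\le C+C\int_0^bQ+CN(b). \tag{5.5}$$
Multiply (4.3) by $(t-r)^{-2}$ and integrate over $0<r<t<b$. With $h=t-r$, the left-hand side becomes
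$$\int_0^b\frac1{h^2}\int_0^{b-h}\frac d{dr}D(r+h,r)\,dr\,dh=Q(b)-\int_0^b\frac{D(h,0)}{h^2}\,dh.$$
The last integral is bounded. Indeed, $D(h,0)\le Ch^2$ for $h\le T_*$ by Proposition 5.3, and $D\le C$ everywhere by Proposition 5.2.

The first term on the right of (4.3) is at most $|f(t)-f(r)|_H^2+CD(t,r)$. As $f\in H^1(0,T;H)$, it contributes at most $C+C\int_0^bQ$. For the boundary term we apply Lemma 5.1(ii) at a.e. point of $\Gamma$. By (4.2), it contributes at most $CN(b)$. This proves (5.5).

**Step 2.** We claim that
$$N(b)\le C+C\int_0^bQ. \tag{5.6}$$
For $b\le T_*$ this follows from Proposition 5.3. Let $b\in[T_*,T]$. By the definition of the Slobodeckij norms and Proposition 5.2,
$$\|u\|^2_{H^{1/2}(0,b;V)}+\|u\|^2_{H^{3/2}(0,b;H)}\le C+C\int_0^bQ.$$
Extend $u|_{(0,b)}$ to a function $\bar u$ on $\mathbb R$ by higher-order reflection and a cutoff. This operation acts only on time. It is bounded in both norms, uniformly for $b\in[T_*,T]$. By Plancherel's theorem and (2.1),
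$$N(b)\le C\int_{\mathbb R}|\omega|^{1/2}\|\hat{\bar u}(\omega)\|_V\ |\omega|^{3/2}|\hat{\bar u}(\omega)|_H\,d\omega\le C\|\bar u\|_{H^{1/2}(\mathbb R;V)}\|\bar u\|_{H^{3/2}(\mathbb R;H)}.$$
This proves (5.6).

Inserting (5.6) into (5.5) and using Gronwall's inequality, we obtain $Q\le C$. Then (5.6) gives $N(T)\le C$. ∎

**Corollary 5.5 (Global higher-order estimate).** *The sequence $(u_n)$ is bounded in $W^{1,\infty}(0,T;V)\cap W^{2,\infty}(0,T;H)$.*

*Proof.* By Proposition 5.4, the coefficient in (5.2) is bounded in $L^1(0,T)$. Apply Gronwall's inequality. ∎

## 6 Convergence and proof of Theorem 2.2

By Corollary 5.5, a subsequence of $(u_n)$ converges weakly* to some $u$ in $W^{1,\infty}(0,T;V)\cap W^{2,\infty}(0,T;H)$. Since $V$ embeds compactly into $H$, the Arzelà–Ascoli theorem gives $u_n\to u$ in $C^1([0,T];H)$. In particular, the initial conditions hold. By (2.1),
$$y_n\to y,\qquad\dot y_n\to\dot y,\qquad\vartheta_n\to\vartheta\qquad\text{in }C([0,T];L^2(\Gamma)).$$
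Hence $p((y_n)_N)\to p(y_N)$ and $g(y_n,\vartheta_n)\to g(y,\vartheta)$ in the same space.

Along a further subsequence, $s_n((\dot y_n)_T)$ converges weakly* in $L^\infty((0,T)\times\Gamma)$ to a tangential field $s$ with $|s|\le1$. The strong convergence of $\dot y_n$ and (4.1) give $s\cdot\dot y_T\ge|\dot y_T|$ a.e. Thus $s\in\operatorname{Dir}(\dot y_T)$, and $\tau_n$ converges weakly in $L^2$ to $\tau=g(y,\vartheta)s$.

We can now pass to the limit in the Galerkin equations. This gives (2.5) for $\varphi\in\bigcup_nV_n$, and by density for all $\varphi\in V$. Since $\dot u\in L^\infty(0,T;V)$, we may test by $\dot u$, which yields (2.7). ∎

## 7 A trilinear estimate and proof of Theorem 2.3

In this section $u$ is the strong solution of Theorem 2.3, and $\tau$ is its friction force. Constants may depend on the quantities listed in that theorem. By (2.4), $\tau$ is bounded. We extend $\tau$ to $(-T,2T)$ by even reflection about $t=0$ and $t=T$.

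### 7.1 Time regularity of the friction force

**Lemma 7.1.** *For every $\Psi\in C_c^1((-T,2T);V)$,*
$$\bigg|\int_{-T}^{2T}\!\!\int_\Gamma\tau\cdot[\dot\Psi]\bigg|\le C\int_{\mathbb R}\big(\|\Psi\|_V+|\dot\Psi|_H\big).$$

*Proof.* Put $\Theta(t):=\Psi(t)-\Psi(-t)-\Psi(2T-t)$ for $t\in[0,T]$. Then $\Theta(0)=\Theta(T)=0$, and the integral on the left equals $\int_0^T\int_\Gamma\tau\cdot[\dot\Theta]$. We test (2.5) by $\dot\Theta$ and integrate by parts in time. The term containing $F$ vanishes, and
$$\int_0^T\!\!\int_\Gamma\tau\cdot[\dot\Theta]=\int_0^T\Big((f-\ddot u,\dot\Theta)+A(\dot u,\Theta)+\int_\Gamma p'(y_N)\dot y_N[\Theta]_N\Big).$$
The claim follows because $f-\ddot u\in L^\infty(0,T;H)$ and $\dot u\in L^\infty(0,T;V)$. ∎

### 7.2 The trilinear estimate

Fix an even function $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$. Given $h>0$ and $j\ge0$, let $S_j$ be the Fourier multiplier in time with symbol $\psi(2^{-j}h\omega)$. Set $\Delta_0:=S_0$ and $\Delta_j:=S_j-S_{j-1}$ for $j\ge1$. The truncated paraproduct is
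$$\Pi_m(\phi_1,\phi_2):=\sum_{j=3}^mS_{j-3}\phi_1\ \Delta_j\phi_2 .$$
We use the classical bounds of Coifman and Meyer [4]; see also [8, Sections 3.3 and 4.4]:
$$\|\Pi_m(\phi_1,\phi_2)\|_{L^2(\mathbb R)}\le C\|\phi_1\|_{L^\infty}\|\phi_2\|_{L^2},\qquad\|\Pi_m(\phi_1,\phi_2)\|_{L^2(\mathbb R)}\le C\|\phi_1\|_{L^2}\|\phi_2\|_{L^\infty}. \tag{7.1}$$
The first follows from almost orthogonality, and the second from the Carleson measure estimate. The constant is independent of $m$ and, by scaling, of $h$.

Let $V_+:=\{v\in V:v=0\text{ in }\Omega_-\}$. We regard its elements as functions on $\Omega_+$, so that their jump is their trace. The constraints defining $V$ are pointwise and linear. Hence the product of a bounded element of $V_+$ with a scalar function in $H^1(\Omega_+)\cap L^\infty(\Omega_+)$ lies in $V_+$.

For a function $a$ on $I\times\Omega_+$, where $I$ is an interval, we put
$$\mathcal N_h(a):=\|a\|_{L^\infty(I\times\Omega_+)}+\operatorname*{ess\,sup}_{I}\Big(\|a\|_{H^1(\Omega_+)}+\|\dot a\|_{L^2(\Omega_+)}+h^{-1}\|a\|_{L^2(\Omega_+)}\Big).$$

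**Proposition 7.2 (Trilinear estimate).** *Let $0<h<T/2$, and let $I\subset[0,T]$ be a closed interval of length at most $h$. Let $a$ be scalar and let $W$ take values in $V_+$, with $\mathcal N_h(a)$ and $\mathcal N_h(W)$ finite. Assume that the trace of $W$ belongs to $H^1(I;L^2(\Gamma))$. Then*
$$\bigg|\int_I\int_\Gamma a\,\tau\cdot\dot W\bigg|\le Ch\,\mathcal N_h(a)\,\mathcal N_h(W),$$
*with $C$ independent of $h$ and $I$.*

*Proof.* We may assume $\mathcal N_h(a)=\mathcal N_h(W)=1$.

**Step 1: Extension.** Let $\pi(t)$ be the point of $I$ nearest to $t$. We extend $a$ to $\mathbb R$ as
$$\big(1-\operatorname{dist}(t,I)/h\big)_+\,a(\pi(t)),$$
and extend $W$ in the same way. The extensions are supported in $I_1:=I+[-h,h]$, and satisfy $\mathcal N_h\le C$ on $\mathbb R$.

By (2.1), their traces have $L^2(\Gamma)$-norm at most $Ch^{1/2}$ at every time. On $I_1\setminus I$ we have $|\dot W(t)|\le h^{-1}|W(\pi(t))|$. Thus $I_1\setminus I$ contributes at most $Ch$ to the integral, and it suffices to estimate the integral over $I_1$.

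**Step 2: The paraproduct as a test function.** Let $\Phi_m:=\Pi_m(a,W)$. This is a smooth function of time with values in $V_+$. Its trace is the paraproduct of the traces.

If $\partial$ is the time derivative or a spatial derivative, then
$$\partial\Phi_m=\Pi_m(\partial a,W)+\Pi_m(a,\partial W).$$
We apply (7.1) at a.e. point of $\Omega_+$, always placing the undifferentiated factor in $L^\infty$. Since $|I_1|\le3h$, we obtain
$$\|\Phi_m\|_{L^2(\mathbb R;V)}+\|\dot\Phi_m\|_{L^2(\mathbb R;H)}+h^{-1}\|\Phi_m\|_{L^2(\mathbb R;H)}\le Ch^{1/2}.$$

Choose a smooth cutoff $0\le\chi\le1$ which equals $1$ on $I_1$, is supported in $I+[-2h,2h]$, and satisfies $|\dot\chi|\le C/h$. By Lemma 7.1 and the Cauchy–Schwarz inequality on the support of $\chi$,
$$\bigg|\int\!\!\int_\Gamma\tau\cdot\partial_t(\chi\Phi_m)\bigg|\le Ch. \tag{7.2}$$

**Step 3: The remainder.** On $\mathbb R\times\Gamma$ we have
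$$R_m:=a\,S_m\dot W-\dot\Phi_m=\sum_{j=0}^m\ \sum_{i\ge\max\{0,j-2\}}\Delta_ia\ \partial_t\Delta_jW-\sum_{j=3}^m\ \sum_{i=0}^{j-3}\partial_t\Delta_ia\ \Delta_jW.$$
In each term, the derivative falls on the factor whose frequency is lower, up to a fixed multiple. Put
$$\alpha_i:=(2^i/h)^{1/2}\|\Delta_ia\|_{L^2(\mathbb R\times\Gamma)},\qquad\beta_j:=(2^j/h)^{1/2}\|\Delta_jW\|_{L^2(\mathbb R\times\Gamma)}.$$
The symbol of $\Delta_j$ is supported in $\{|\omega|\le2^{j+1}/h\}$. Therefore
$$\|R_m\|_{L^1(\mathbb R\times\Gamma)}+h^{-1}\|\Phi_m\|_{L^1(\mathbb R\times\Gamma)}\le C\sum_{i,j\ge0}2^{-|i-j|/2}\alpha_i\beta_j\le C\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2}. \tag{7.3}$$
By (2.1) and Plancherel's theorem,
$$\begin{aligned}\sum_i\alpha_i^2&\le C\sum_i\frac{2^i}h\|\Delta_ia\|_{L^2(\mathbb R\times\Omega_+)}\|\Delta_ia\|_{L^2(\mathbb R;H^1(\Omega_+))}\\&\le C\big(\|\dot a\|_{L^2(\mathbb R\times\Omega_+)}+h^{-1}\|a\|_{L^2(\mathbb R\times\Omega_+)}\big)\|a\|_{L^2(\mathbb R;H^1(\Omega_+))}\le Ch.\end{aligned}$$
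The same bound holds for $\beta$. Hence the left-hand side of (7.3) is at most $Ch$.

**Step 4: Conclusion.** Since $\chi a=a$,
$$a\,S_m\dot W=\partial_t(\chi\Phi_m)+\chi R_m-\dot\chi\,\Phi_m.$$
We multiply by the bounded function $\tau$ and use (7.2) and (7.3). This gives $|\iint a\,\tau\cdot S_m\dot W|\le Ch$. Finally, $S_m\dot W\to\dot W$ in $L^2(\mathbb R\times\Gamma)$ as $m\to\infty$. ∎

### 7.3 Proof of Theorem 2.3

We mark the quantities associated with $\tilde u$ by a tilde, and set
$$\zeta:=[w]=\tilde y-y,\qquad E_w:=|\dot w|_H^2+\|w\|_V^2 .$$
Let $q\ge2$ and $0<h<\min\{1,T/2\}$. Let $I=[t_0,t_1]\subset[0,T]$ have length at most $h$, and put
$$Z^2:=\max_I\big(E_w+h^{-2}|w|_H^2\big).$$
We estimate $Z$, which we may assume to be positive. The constants below do not depend on $q$, $h$, or $I$.

**Step 1: Energy of the difference.** We subtract the two equations, mollify in time, and test by the time derivative of the mollified $w$. The regularity in Definition 2.1 allows us to remove the mollification. We obtain, first for interior times and then by continuity for all $t\in I$,
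$$\tfrac12E_w\big|_{t_0}^t=\int_{t_0}^t(\tilde f-f+w,\dot w)-\int_{t_0}^t\!\!\int_\Gamma\Big(\big(p(\tilde y_N)-p(y_N)\big)\dot\zeta_N+(\tilde\tau-\tau)\cdot\dot\zeta\Big). \tag{7.4}$$
The first integral is at most $\sqrt\delta\,Z+hZ^2$.

For the pressure term we use the relative energy $B:=P(\tilde y_N)-P(y_N)-p(y_N)\zeta_N$. It satisfies $|B|\le C|\zeta|^2$ and
$$\big(p(\tilde y_N)-p(y_N)\big)\dot\zeta_N=\dot B-\dot y_N\big(p(\tilde y_N)-p(y_N)-p'(y_N)\zeta_N\big).$$
By (2.1), on $I$ we have $\|\zeta\|^2_{L^2(\Gamma)}\le ChZ^2$ and $\int_\Gamma|\dot y||\zeta|^2\le CZ^2$. Hence the pressure term in (7.4) is at most $ChZ^2$ in absolute value.

For the friction term we rescale one force to the other threshold, a device familiar from quasi-variational inequalities [17]. Let
$$a:=\frac{\mu(x,\tilde y)}{\mu(x,y)}-1.$$
Then $(1+a)\tau\in S\mu(x,\tilde y)\operatorname{Dir}(\dot y_T)$, whereas $\tilde\tau\in S\mu(x,\tilde y)\operatorname{Dir}(\dot{\tilde y}_T)$. Monotonicity of $\operatorname{Dir}$ gives
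$$-(\tilde\tau-\tau)\cdot\dot\zeta\le-a\,\tau\cdot\dot\zeta. \tag{7.5}$$

**Step 2: Lifting and truncation.** There is a linear map $L:V\to V_+$, bounded for the norms of both $V$ and $H$, such that $[Lv]=[v]$ on $\Gamma$. If $\Omega_-=\emptyset$, take the identity. Otherwise set $Lv:=\theta\,(v_+-\mathsf Ev_-)$ in $\Omega_+$. Here $\mathsf E$ is an extension operator for $\Omega_-$, bounded in $L^2$ and $H^1$, and $\theta$ is a smooth function equal to $1$ on $\Gamma$ and to $0$ on $\Gamma_D$.

Put $U:=Lu$, $W:=Lw$, and $M:=\exp(1)\,C_0\sqrt q\,Z$. By (2.2) and Chebyshev's inequality,
$$\mathcal H^1\big(\{x\in\Gamma:|\zeta(t,x)|>M\}\big)\le\exp(-q)\qquad\text{for all }t\in I. \tag{7.6}$$
On $I\times\Omega_+$ we define
$$W_M:=\min\{1,M/|W|\}\,W,\qquad a_M:=\frac{\mu(x,U+W_M)}{\mu(x,U)}-1.$$
The truncation is 1-Lipschitz and preserves the constraints defining $V_+$. Therefore $W_M$ takes values in $V_+$, its trace belongs to $H^1(I;L^2(\Gamma))$, and $\mathcal N_h(W_M)\le C(Z+M)$.

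Next, $a_M=k\cdot W_M$, where
$$k:=\frac1{\mu(x,U)}\int_0^1\nabla_\xi\mu(x,U+rW_M)\,dr .$$
By (2.4), $k$ is bounded. Every first derivative in space or time satisfies
$$|\partial k|\le C\big(1+|U|+|W|+|\partial U|+|\partial W|\big),$$
and the right-hand side is bounded in $L^\infty(I;L^2(\Omega_+))$. Since $|W_M|\le M$, the product rule gives $\mathcal N_h(a_M)\le C(Z+M)$.

Proposition 7.2, applied on $[t_0,t]$, now yields
$$\bigg|\int_{t_0}^t\!\!\int_\Gamma a_M\,\tau\cdot\dot W_M\bigg|\le Ch(Z+M)^2\le ChqZ^2. \tag{7.7}$$
Almost everywhere on the subset $\{|\zeta|\le M\}$ of $I\times\Gamma$, we have $a_M=a$ and $\dot W_M=\dot\zeta$. On the complement, the functions $a$, $a_M$, and $\tau$ are bounded, and $|\dot W_M|\le|\dot\zeta|$. By (7.6) and (S1),
$$\int_I\int_\Gamma\big|a\,\tau\cdot\dot\zeta-a_M\,\tau\cdot\dot W_M\big|\le C\|\dot\zeta\|_{L^2((0,T)\times\Gamma)}\exp(-q/2)\le C\exp(-q/2). \tag{7.8}$$

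**Step 3: One time step.** For $t\in I$ we have $h^{-1}|w(t)|_H\le h^{-1}|w(t_0)|_H+\max_I|\dot w|_H$. Consequently,
$$Z^2\le3\max_IE_w+2h^{-2}|w(t_0)|_H^2.$$
Combining this with (7.4), (7.5), (7.7), and (7.8), we find a constant $C_1$ such that
$$Z^2\le3\big(E_w(t_0)+h^{-2}|w(t_0)|_H^2\big)+6\sqrt\delta\,Z+C_1hqZ^2+C\exp(-q/2).$$
We choose $h:=1/(4C_1q)$. This is admissible for all $q\ge q_0$, where $q_0\ge2$ is a fixed constant. By Young's inequality,
$$Z^2\le6\big(E_w(t_0)+h^{-2}|w(t_0)|_H^2\big)+C\big(\delta+\exp(-q/2)\big). \tag{7.9}$$

**Step 4: Iteration.** We apply (7.9) on consecutive intervals of length $h$, starting from $0$. Initially $E_w(0)+h^{-2}|w(0)|_H^2\le Cq^2\delta$. The time $t$ is reached after at most $4C_1qt+1$ steps. Hence
$$E_w(t)\le C\,6^{4C_1qt}\big(q^2\delta+\exp(-q/2)\big).$$
With $T_1:=\min\{T,(16C_1\log6)^{-1}\}$, this gives
$$\max_{[0,T_1]}E_w\le C\exp(q/4)\big(q^2\delta+\exp(-q/2)\big)\qquad\text{for all }q\ge q_0.$$

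If $\delta=0$, we let $q\to\infty$ and obtain $w=0$ on $[0,T_1]$. If $0<\delta\le1$, the choice $q:=q_0+2\log(1/\delta)$ gives
$$\max_{[0,T_1]}E_w\le C\delta^{1/2}\big(1+\log^2\delta\big)\le C\delta^{1/3}.$$
For $\delta>1$ the last bound holds because $E_w\le C$.

The same argument applies from any starting time, with the same $T_1$ and the same constants. After $\lceil T/T_1\rceil$ repetitions we obtain (2.8) with $\gamma=3^{-\lceil T/T_1\rceil}$. ∎
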